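# Heavy Strings in the Regge Limit of One-Loop String Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the two-Reggeon cut in the imaginary part of one-loop type I and type II four-point amplitudes at large real $s$ and fixed $t<0$, to all orders in $1/\log s$. The new ingredient is the unitarity cut through two strings whose mass levels grow with $s$. These states were left out of earlier treatments, but contribute at the same order as the states that were kept. For the closed string they add a term to the known Regge formula and triple the imaginary part of its double poles. For the open string they produce an almost periodic Regge cut in every colour ordering, so that Regge attenuation fails on the real axis. In particular, the imaginary part of the planar amplitude has the proposed $s^{2+\alpha't}$ behaviour for $\alpha't>-2$, but is generically larger for $\alpha't<-2$.

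## 1 Introduction

The Regge limit, $s\to\infty$ at fixed $t<0$, is one of the few regimes in which string loop amplitudes can be written down in closed form. Away from the real $s$-axis the one-loop answers are well known. The closed string is dominated by a two-Reggeon cut [2, 3], and the planar open string by a correction to its Regge trajectory, see e.g. [4]. Physical scattering, however, takes place on the real axis, among infinitely many resonances and thresholds.

Banerjee, Eberhardt and Mizera [1] studied the real axis using the exact unitarity cuts of [5, 6]. They take $s\to\infty$ at fixed mass levels $(m_D,m_U)$ of the two intermediate strings and then sum over the levels. For the closed string this gives the formula that is still used in [7, 8]. For the open string the sum vanishes unless the colour lines cross on both intermediate strings, a cancellation they call *Regge attenuation*. In the planar amplitude they isolate a term of order $s^t$ and assume that the rest is $O(s^{t-1}\log s)$. Here and below, masses-squared are integers, and polarization tensors and colour traces are stripped off.

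We show that the limit and the sum do not commute, and compute what is missing. For the closed string we find

$$
\operatorname{Im}A_{\rm closed}\sim\frac{\pi^2s^{t-1}}{32\log^4 s}\,\frac{\Gamma(1-t)^2\,\Gamma(-\frac t4)^2}{\Gamma(1-\frac t2)^4\,\Gamma(1+\frac t4)^2}\;\frac{\sin^2\pi(s+\frac t4)+2\sin^2\frac{\pi t}4\cos^2\pi s}{\sin^2\pi s}\,. \tag{1.1}
$$

The first term in the last numerator is the result of [1], and the second is new. For every colour ordering of the open string we find

$$
\operatorname{Im}A\sim Z+\mathcal R\,\Big(L+4\sin^2\tfrac{\pi t}4\,H\Big),\qquad \mathcal R=\frac{\pi^2\,\Gamma(-\frac t4)^2}{256}\,\frac{s^{t/2-1}}{\log^4 s}\,. \tag{1.2}
$$

The term $Z$ is a Regge pole, and $L$ comes from light intermediate states. The term $H$ is an explicit, absolutely convergent Fourier series in $s$ with rational frequencies. The function $H$ is new, and it is present in all six orderings. Equations (4.4) and (5.1) extend these results to all orders in $1/\log s$.

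In the planar amplitude $Z\propto s^t$, and we show that the coefficient of $\mathcal R$ does not vanish for $t\notin4\mathbb Z$. The assumed bound $O(s^{t-1}\log s)$ therefore fails for all these $t$, and for $t<-2$ the new term is the leading one.

Two lines of earlier work are close to ours. The Abramovsky–Gribov–Kancheli (AGK) rules [9], applied to string collisions in [10], predict the energy-averaged weight of two cut Reggeons. Our closed-string term is the one-loop origin of that weight. Baccianti, Eberhardt and Mizera [11] found oscillations from complex saddles in the closed string at fixed angle, related them to thresholds, and conjectured the saddle multiplicities from numerical data. Here we work at fixed $t$ and derive the coefficients.

Our derivation combines exact rewritings of the cut with an expansion by regions. As in [1–3], remainders are estimated by power counting and not by rigorous bounds. The normalization and phases of the result pass four independent checks.

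Section 2 expresses all cuts through one kernel, and Section 3 finds its large-$s$ behaviour. Sections 4, 5 and 6 treat the closed string, the open string and the planar amplitude. We conclude in Section 7. Appendix A checks the oscillating terms against the Rademacher expansion.

## 2 Baikov representation and its kernel

### 2.1 One kernel for all cuts

We start from the cutting formulas of [1, Section 3]. Let $t_{L,R}$ be the momentum transfers on the two sides of the cut, and $u_{L,R}=m_D+m_U-s-t_{L,R}$. Each colour contraction of the open string contributes

$$
\frac{\pi s^2}{60\sqrt{stu}}\sum_{m_D,m_U}\int dt_L\,dt_R\;P^{5/2}\,Q_{m_D,m_U}\,A_LA_R\,. \tag{2.1}
$$

Here $P\ge0$ is the square of the part of the loop momentum orthogonal to the external momenta, and $Q_{m_D,m_U}$ is the polarization sum. An empty colour loop gives a factor $N=32$. A crossing of colour lines on the string $D$ or $U$ gives $-\epsilon_D$ or $-\epsilon_U$, where $\epsilon_{D,U}=(-1)^{m_{D,U}}$.

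By the reflection formula, the three possible disk amplitudes $A_L$ are $\epsilon_D\epsilon_UB_L$ times $a_L$, $b_L$ or $1$, where

$$
B_L=\frac{\Gamma(-t_L)\Gamma(-u_L)}{\Gamma(1+s)}\,,\qquad a_L=-\frac{\sin\pi(s+t_L)}{\sin\pi s}\,,\qquad b_L=\frac{\sin\pi t_L}{\sin\pi s}\,. \tag{2.2}
$$

The closed-string cut has prefactor $16\pi s^4/(15\sqrt{stu})$, contains $Q^2$, and has $A_L=-B_L^2\sin\pi t_L\sin\pi u_L/(\pi\sin\pi s)$.

We define the kernel $W=s^2Q_{m_D,m_U}B_LB_R$ and the measure

$$
\int d\Phi=\sum_{m_D,m_U}\int d^{10}\ell\;\delta(\ell^2+m_D)\,\delta\big((\ell-p_1-p_2)^2+m_U\big)=\frac{2\pi^3}{15\sqrt{stu}}\sum_{m_D,m_U}\int dt_L\,dt_R\,P^{5/2}\,,
$$

in mostly-plus signature. Then

$$
\operatorname{Im}A_{\rm open}=I[\chi]\equiv\frac1{8\pi^2}\int d\Phi\;W\chi\,, \tag{2.3}
$$

$$
\operatorname{Im}A_{\rm closed}=\frac8{\pi^4}\int d\Phi\;W^2\;\frac{\sin\pi t_L\,\sin\pi(s+t_L)\,\sin\pi t_R\,\sin\pi(s+t_R)}{\sin^2\pi s}\,. \tag{2.4}
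$$

The weight $\chi$ depends on the colour ordering and is listed in Table 1 below. All poles in $s$ are now explicit. Error estimates will always refer to $\sin^2\pi s\,\operatorname{Im}A$.

Let $q=r_Lr_Rq_Dq_U$ and $\Theta(v)=\prod_{n\ge0}(1-q^nv)(1-q^{n+1}/v)$, and set

$$
X=\frac{\Theta(-r_L)\,\Theta(-r_R)}{\Theta(-r_Lq_D)\,\Theta(-r_Rq_D)}\,,\qquad Y=\frac{\Theta(q_D)\,\Theta(q_U)}{\Theta(-r_Lq_D)\,\Theta(-r_Rq_D)}\,.
$$

The definition of $Q$ in [1] is equivalent to

$$
W=\int_0^\infty\frac{dr_L}{r_L}\frac{dr_R}{r_R}\;r_L^{-t_L}r_R^{-t_R}\;[q_D^{m_D}q_U^{m_U}]\;X^{-s}Y^{-t}\,. \tag{2.5}
$$

Indeed, the coefficient in (2.5) is $(1+r_L)^{-s}(1+r_R)^{-s}$ times a polynomial, and the Beta integrals produce the Pochhammer symbols in that definition. The kernel is invariant under the *flip* $(t_L,t_R)\to(u_L,u_R)$ [1].

### 2.2 Loop momentum

With $p_3,p_4$ outgoing, put $n=\frac12(p_1+p_4)$, $n'=\frac12(p_2+p_3)$ and $\Delta=p_3-p_2$, so that $\Delta^2=-t$. Write $\ell=xn+yn'+\ell_\perp$, where $\ell_\perp$ lies in the eight-dimensional space orthogonal to $n$ and $n'$. This space contains $\Delta$. Up to terms that stay finite as $s\to\infty$,

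$$
m_D\simeq xys\,,\qquad m_U\simeq(1-x)(1-y)s\,,\qquad t_{L,R}\simeq-x(1-y)s\,.
$$

Moreover, $t_L-t_R=-2\ell_\perp\!\cdot\Delta$ and $d^{10}\ell\simeq\frac s2\,dx\,dy\,d^8\ell_\perp$. Phase space is essentially the unit square in $(x,y)$.

The four propagator momenta are $K_D=\ell$, $K_U=\ell-p_1-p_2$, $K_L=\ell-p_2$ and $K_R=\ell-p_3$. The quantities $-K_a^2$ equal $m_D,m_U,t_L,t_R$, respectively. For numbers $j_a$ with sum $c\ne0$, completing the square gives

$$
\sum_aj_aK_a^2=c\,\bar K^2-\frac{s\,j_Dj_U+t\,j_Lj_R}{c}\,, \tag{2.6}
$$

$$
\bar K=\Big(x-\frac{j_U}c\Big)n+\Big(y-1+\frac{j_D}c\Big)n'+\ell_\perp+\frac{j_L-j_R}{2c}\,\Delta\,.
$$

Throughout, for a transverse vector $k$, we use

$$
S=4\sin\pi x\,\sin\pi y\,,\qquad t_\pm=-\tfrac14(k\pm\Delta)^2\,,\qquad \nu=t_++t_--t=\tfrac12(\Delta^2-k^2)\,. \tag{2.7}
$$

## 3 The kernel at large $s$

The behaviour of $W$ depends on whether $sS$ is small or large.

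### 3.1 Light states

Near the corner $(x,y)=(0,1)$, the condition $sS\ll1$ means $m_Dm_U\ll s$. The integral (2.5) is then dominated by small $r_{L,R}$, where

$$
\log X\simeq(r_L+r_R)(1-q_D)(1-q_U)\,,\qquad Y\simeq(1-q_D)(1-q_U)\,.
$$

With $k=2\ell_\perp$ we have $t_{L,R}\simeq t_\pm$, and we recover the result of [1]:

$$
W\simeq s^{t_++t_-}\,\Gamma(-t_+)\Gamma(-t_-)\;[q_D^{m_D}q_U^{m_U}]\big((1-q_D)(1-q_U)\big)^{\nu}\,,\qquad \int d\Phi\simeq\frac1{512\,s}\sum_{m_D,m_U}\int d^8k\,. \tag{3.1}
$$

The corner $(1,0)$ follows from the flip.

### 3.2 Heavy states: light-cone variables

Now let $sS\gg1$. In (2.5), the large parameter appears both in the function and in the order of the coefficient. We first remove it from the function.

Write $r_{L,R}=e^{-\beta_{L,R}}$, $q_{D,U}=e^{-\beta_{D,U}}$ and $\beta=\sum_a\beta_a$, and define

$$
T_D=x\beta_D-\log X\,,\qquad T_U=T_D-x\beta+\beta_U\,. \tag{3.2}
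$$

At fixed $r_{L,R}$, the variables $e^{-T_D/x}$ and $e^{-T_U/(1-x)}$ equal $q_D$ and $q_U$ times non-vanishing power series. We can therefore take the residue (2.5) in these variables.

Set $E_D=m_D/x$ and $E_U=m_U/(1-x)$. The full exponent in (2.5) is exactly

$$
m_D\beta_D+m_U\beta_U+t_L\beta_L+t_R\beta_R-s\log X-t\log Y=E_DT_D+E_UT_U+\Xi\,, \tag{3.3}
$$

$$
\Xi=(t_L+xE_U)\beta_L+(t_R+xE_U)\beta_R-(s-E_D-E_U)\log X-t\log Y\,.
$$

Since $E_D\simeq ys$ and $E_U\simeq(1-y)s$, all coefficients in $\Xi$ stay finite as $s\to\infty$. We treat them as fixed parameters. Then

$$
W=\int\frac{dT_D\,dT_U}{(2\pi i)^2}\,e^{E_DT_D+E_UT_U}\,G(T_D,T_U)\,, \tag{3.4}
$$

where each contour covers one period in the imaginary direction. For real positive arguments,

$$
G(T_D,T_U)=\int d^4\beta\;\delta\big(T_D-T_D(\beta_a)\big)\,\delta\big(T_U-T_U(\beta_a)\big)\,e^{\Xi}\,. \tag{3.5}
$$

The integral runs over the component of the real moduli space that contains the region of small $q_{D,U}$. Since $G$ contains no large parameter, the asymptotics of $W$ is fixed by the singularities of $G$.

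### 3.3 Singularities of $G$

We locate the singularities using the light-cone description of the worldsheet [12, 13]. On the torus $\mathbb C^*/q^{\mathbb Z}$ the punctures are at $v_1=1$, $v_2=-r_L$, $v_3=-r_Lq_D$ and $v_4=r_Lq_Dr_R$. Let

$$
\rho(v)=\log\Theta(v)-\log\Theta(v_4/v)-x\log(-v)\,.
$$

Then $T_D=\rho(v_3)-\rho(v_2)$ and $T_U=\rho(v_3/q)-\rho(v_2)$.

In the metric $|d\rho|^2$, the torus is a cylinder of circumference $2\pi$ that splits into two tubes, which later rejoin. The tubes have circumferences $2\pi x$ and $2\pi(1-x)$. Puncture 2 lies a distance $T_1=\zeta_1^2$ after the splitting point, and puncture 3 lies a distance $T_2=\zeta_2^2$ before the joining point. The signs of the real numbers $\zeta_{1,2}$ specify the tube. The tubes have lengths $T_1+T_D+T_2$ and $T_1+T_U+T_2$.

Write (3.5) as an integral over $\zeta_1$ and $\zeta_2$. Imaginary parts of $T_{D,U}$ then simply twist the tubes, by the angles $\theta_D=\operatorname{Im}T_D/x$ and $\theta_U=\operatorname{Im}T_U/(1-x)$. We may restrict to $T_1+T_2\le1$, since the rest contributes to (3.4) an amount exponentially small in $m_D$ or $m_U$.

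Sewing tubes of positive length gives a smooth torus that depends holomorphically on $T_{D,U}$. Hence $G$ is holomorphic for $\operatorname{Re}T_{D,U}>0$. On the boundary $\operatorname{Re}T_{D,U}=0$, the integrand can be singular in three ways.

1. **Punctures 2 and 3 collide.** They must then lie on the same tube, and its twist must vanish. The dependence on the other twist remains analytic.
2. **$T_1=T_2=0$ and one twist vanishes.** For $T_1=T_2=0$ the surface consists of two cylinders glued along four arcs, of lengths $x\theta_D$, $x(2\pi-\theta_D)$, $(1-x)\theta_U$ and $(1-x)(2\pi-\theta_U)$. If one arc shrinks, the two zeros of $d\rho$ merge but the torus stays smooth. The other twist only changes arcs of finite length, so the dependence on it is again analytic.
3. **$T_1=T_2=0$ and both twists vanish.** Two arcs shrink. They form a closed cycle, and the torus degenerates.

In cases 1 and 2, integration by parts in the analytic direction suppresses (3.4) by arbitrary powers of $m_D$ or $m_U$. When both levels are large, only case 3 contributes. In particular, $W$ has no terms that oscillate with the levels.

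### 3.4 The degenerate limit

The expansion of $G$ around $T_D=T_U=0$ can be computed for real arguments. Put

$$
\alpha_a=\beta_a/\beta\,,\qquad z=\tfrac12(\alpha_L-\alpha_R)\,,\qquad \eta=e^{-2\pi^2/\beta}\,,\qquad S_\alpha=4\sin\pi\alpha_D\,\sin\pi\alpha_U\,.
$$

The degeneration is $\eta\to0$. Poisson summation of the Jacobi triple product gives, up to a common factor,

$$
\Theta(-e^{-\beta\alpha})\simeq e^{-\beta\alpha(1-\alpha)/2}\,(1-2\eta\cos2\pi\alpha)\,,\qquad \Theta(e^{-\beta\alpha})\simeq e^{-\beta\alpha(1-\alpha)/2}\;2\eta^{1/4}\sin\pi\alpha\,.
$$

Therefore

$$
\log X\simeq\beta\alpha_D\alpha_U-2\eta S_\alpha\cos2\pi z\,,\qquad Y\simeq e^{\beta\alpha_L\alpha_R}\,\eta^{1/2}S_\alpha\,,
$$

and (3.2) becomes

$$
T_D-T_U=\beta(x-\alpha_U)\,,\qquad \bar T\equiv(1-\alpha_D)T_D+\alpha_DT_U=2\eta S_\alpha\cos2\pi z\,. \tag{3.6}
$$

For small positive $T_{D,U}$ we thus have $\alpha_U\simeq x$ and $\cos2\pi z>0$. The relevant component is the one containing the left-right symmetric surfaces, namely $0<\alpha_D<1$ and $|z|<\frac14$.

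Using (2.6) with $j_a=\beta_a$ in (3.3), we get

$$
\Xi=-\beta(\ell_\perp+z\Delta)^2-t\log(\eta^{1/2}S_\alpha)-\tfrac14\beta t\,(y-1+\alpha_D)^2+O(T_{D,U})\,. \tag{3.7}
$$

The measure is $d^4\beta=\beta^3\,d\beta\,d\alpha_D\,d\alpha_U\,dz$, with $d\beta=\beta^2d\eta/(2\pi^2\eta)$. The delta functions fix $\alpha_U$ and $\eta$, leaving

$$
G\simeq\frac1{2\pi^2}\int_0^1\frac{d\alpha_D}{\bar T}\int_{-1/4}^{1/4}dz\;\beta^4e^{\Xi}\,. \tag{3.8}
$$

At fixed $\alpha_D$, the integrand depends on $T_D$ and $T_U$ only through $\bar T$. Its inverse Laplace transform is therefore supported on the ray $E_D:E_U=(1-\alpha_D):\alpha_D$. This sets $\alpha_D=1-y$, so we can drop the third term of (3.7) and put $S_\alpha=S$.

To do the $z$-integral we use the Gaussian identity

$$
\beta^4e^{-\beta v^2}=\pi^4\int d^8k\;e^{2\pi ik\cdot v}\,\eta^{k^2/2}\,,
$$

together with $\frac12(k^2-t)=-t_+-t_-$ and $k\cdot\Delta=t_--t_+$. What remains is Cauchy's Beta integral,

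$$
\int_{-1/4}^{1/4}dz\;(2\cos2\pi z)^{t_++t_-}\,e^{2\pi iz(t_--t_+)}=\frac{\Gamma(1+t_++t_-)}{2\,\Gamma(1+t_+)\Gamma(1+t_-)}\,.
$$

For $t_++t_-\le-1$ this integral diverges at its endpoints, where $\eta$ is not small. A smooth cutoff on $\eta$ replaces the divergence by terms regular in $\bar T$, and the singular term is given by analytic continuation. Thus

$$
G_{\rm sing}\simeq\frac{\pi^2}4\int_0^1d\alpha_D\int d^8k\;\frac{e^{2\pi ik\cdot\ell_\perp}\,S^\nu}{\Gamma(1+t_+)\Gamma(1+t_-)}\;\frac{\Gamma(1+t_++t_-)}{\bar T^{\,1+t_++t_-}}\,.
$$

The last factor is the Laplace transform of $s^{t_++t_-}$. Since $dE_D\,dE_U=s\,ds\,dy$, inverting gives our central formula:

$$
\boxed{\;W\simeq\frac{\pi^2}{4s}\int d^8k\;e^{2\pi ik\cdot\ell_\perp}\,\frac{s^{t_++t_-}\;S^{\nu}}{\Gamma(1+t_+)\,\Gamma(1+t_-)}\;}\qquad(sS\gg1)\,. \tag{3.9}
$$

The $k$-integral is cut off smoothly at a large fixed radius, and raising this radius changes $W$ only by high powers of $1/(sS)$. Higher orders in $\eta$ and $T_{D,U}$ give a series in $1/(sS)$ with smooth coefficients. At leading logarithmic order, $W$ is of size $s^{t/2-1}/\log^4s$ and is a Gaussian in $\ell_\perp$ with $\ell_\perp^2\sim\log s$.

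### 3.5 The crossover

For $sS\sim1$ the torus does not degenerate. The kernel is then controlled by the collisions of punctures 2, 3 and of punctures 1, 4, with the product of the two separations of order $1/s$. Since $Y$ is proportional to this product, $W=O(s^{t-1})$. This is the Regge pole region, and both (3.1) and (3.9) approach this size at $sS\sim1$. Along the edges of the square, $sS\ll1$ away from the two light corners forces a massless state with small $\ell_\perp$, which is suppressed by phase space.

The volume $\int d\Phi$ of the region $sS\le s^\varepsilon$ is $O(s^\varepsilon\log s)$. We may therefore use (3.1) in the two light corners and (3.9) for $sS>s^\varepsilon$, with a smooth cutoff. The error in (2.3) is $O(s^{t-1+\varepsilon})$, where $\varepsilon>0$ stands for an arbitrarily small number.

Within this accuracy, the $k$-integrals for the two-Reggeon cut can be restricted to $|k|\le|\Delta|$, that is, to $\nu\ge0$. The coefficients in (3.1) then fall off as $m^{-1-\nu}$, and the light sums can be extended to infinity.

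### 3.6 Summing over heavy levels

Every weight in (2.3) and (2.4) is a finite combination of exponentials

$$
\chi=\exp2\pi i\,(\mu_Dm_D+\mu_Um_U+\kappa_Lt_L+\kappa_Rt_R)\,,\qquad \kappa\equiv\kappa_L+\kappa_R\,. \tag{3.10}
$$

The functions $F=W$ and $F=W^2$ are smooth in the heavy region, so we apply Poisson summation:

$$
\int d\Phi\;F\chi=\sum_{j_D\in\mathbb Z+\mu_D}\;\sum_{j_U\in\mathbb Z+\mu_U}\int d^{10}\ell\;F\;e^{-2\pi i\sum_aj_aK_a^2}\,,\qquad j_{L,R}=\kappa_{L,R}\,. \tag{3.11}
$$

Let $c=j_D+j_U+\kappa$. The part of the phase proportional to $s$ is $2\pi s\,[\,cxy-(j_U+\kappa)x-j_Uy+j_U\,]$. There are three kinds of terms.

**(a) Zero modes.** If $j_D=j_U=\kappa=0$, the only phase is $e^{-4\pi i\kappa_L\ell_\perp\cdot\Delta}$. The whole square contributes, with measure $\frac s2\,dx\,dy$.

**(b) Stationary points.** If $c\ne0$ and both $j_D/c$ and $j_U/c$ lie in $(0,1)$, then by (2.6) the phase is stationary at $x=j_U/c$, $y=1-j_D/c$. The longitudinal integral gives

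$$
\frac1{2|c|}\,\exp\Big[\frac{2\pi i}c\,(s\,j_Dj_U+t\,\kappa_L\kappa_R)\Big]. \tag{3.12}
$$

For $F=W$, the transverse integral follows from (3.9) and

$$
\int d^8\ell_\perp\;e^{2\pi ik\cdot\ell_\perp-2\pi ic\left(\ell_\perp+\frac{\kappa_L-\kappa_R}{2c}\Delta\right)^2}=\frac1{(2c)^4}\,\exp\Big[\frac{2\pi i}c\Big(\frac{k^2}4-\frac{\kappa_L-\kappa_R}2\,k\cdot\Delta\Big)\Big]. \tag{3.13}
$$

There are $O(|c|)$ terms for each $c$, of size $|c|^{-5}$, so the sum converges absolutely.

**(c) All other terms.** These have no stationary point inside the square. Each integration by parts gains a factor $1/(sS)\le s^{-\varepsilon}$, so they are negligible.

## 4 Regge behaviour of the closed string

Define

$$
V(\nu)=\frac{\Gamma(1+2\nu)}{\Gamma(1+\nu)^2}=\sum_{m\ge0}\binom\nu m^2=\int_0^1dx\,(2\sin\pi x)^{2\nu}\,.
$$

Inserting (3.1) into (2.4), the two light corners give

$$
\frac1{32\pi^2s}\int d^8k\;s^{2(t_++t_-)}\,V(\nu)^2\,\frac{\Gamma(-t_+)\Gamma(-t_-)}{\Gamma(1+t_+)\Gamma(1+t_-)}\;\frac{\sin\pi(s+t_+)\,\sin\pi(s+t_-)}{\sin^2\pi s}\,. \tag{4.1}
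$$

In the heavy region, the stationary points contribute only $O(s^{t-2})$. The zero modes in the trigonometric numerator of (2.4) are

$$
\tfrac14\cos^2\pi s+\tfrac18\cos2\pi(t_L-t_R)\,. \tag{4.2}
$$

The second term forces the momenta $k$ in the two factors of $W$ to add up to $\pm2\Delta$, and is $O(s^{2t-1})$. For the first term, Parseval's identity applied to (3.9) gives

$$
\frac8{\pi^4}\cdot\frac s2\cdot\frac{\cot^2\pi s}4\int dx\,dy\,d^8\ell_\perp\,W^2=\frac{\cot^2\pi s}{16\,s}\int d^8k\;\frac{s^{2(t_++t_-)}\,V(\nu)^2}{\Gamma(1+t_+)^2\,\Gamma(1+t_-)^2}\,. \tag{4.3}
$$

The function $V$ arose from a sum over light levels in (4.1) and from an integral over momentum fractions in (4.3). The reflection formula combines the two contributions into

$$
\begin{aligned}
\operatorname{Im}A_{\rm closed}={}&\frac1{32\pi^2s}\int_{|k|\le|\Delta|}d^8k\;s^{2(t_++t_-)}\,V(\nu)^2\,\frac{\Gamma(-t_+)\Gamma(-t_-)}{\Gamma(1+t_+)\Gamma(1+t_-)}\\
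&\times\frac{\sin\pi(s+t_+)\sin\pi(s+t_-)+2\sin\pi t_+\sin\pi t_-\cos^2\pi s}{\sin^2\pi s}+O\big(s^{2t-1+\varepsilon}+s^{t-2+\varepsilon}\big)\,.
\end{aligned} \tag{4.4}
$$

At leading logarithmic order we set $k=0$ in the slowly varying factors and use $\int d^8k\,s^{-k^2}=\pi^4/\log^4s$. This gives (1.1). There are two consequences.

1. **Decay widths.** At integer $s$, the numerator in (4.4) is $3\sin\pi t_+\sin\pi t_-$. The imaginary part of the double poles, which measures the averaged decay widths, is three times the value implied by [1].
2. **AGK rules.** Averaging over resonances replaces $\cot\pi s$ by $-i$ on one side of the cut and by $+i$ on the other. With $\xi_\pm=e^{-i\pi t_\pm}$, the last fraction becomes $\operatorname{Re}(\xi_+\xi_-^*)+2\operatorname{Im}\xi_+\operatorname{Im}\xi_-$. These are exactly the AGK weights for zero and for two cut Reggeons [9, 10]. We did not use these rules, so this is a first check of (3.9), including its dependence on $k$, $x$ and $y$.

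## 5 Regge behaviour of the open string

### 5.1 General weight

For the exponential weight (3.10), Sections 3.1 and 3.6 give

$$
I[\chi]=Z+\frac1{4096\pi^2s}\int_{|k|\le|\Delta|}d^8k\;s^{t_++t_-}\,\Gamma(-t_+)\Gamma(-t_-)\,\big(\mathcal L+4\sin\pi t_+\sin\pi t_-\,\mathcal H\big)\,, \tag{5.1}
$$

up to $O(s^{t-1+\varepsilon}+s^{t/2-2+\varepsilon})$. With $\lambda(\mu)=(1-e^{2\pi i\mu})^\nu$, the two light corners contribute

$$
\mathcal L=\lambda(\mu_D)\lambda(\mu_U)\,e^{2\pi i(\kappa_Lt_++\kappa_Rt_-)}+\lambda(\mu_D+\kappa)\lambda(\mu_U+\kappa)\,e^{-2\pi i(\kappa s+\kappa_Lt_++\kappa_Rt_-)}\,. \tag{5.2}
$$

The stationary points (3.12) and (3.13) contribute

$$
\mathcal H=\sum_{j_D,j_U}\frac{\big(4\sin\frac{\pi j_D}c\sin\frac{\pi j_U}c\big)^\nu}{|c|^5}\,\exp\Big[\frac{2\pi i}c\Big(s\,j_Dj_U+t\,\kappa_L\kappa_R+\frac{k^2}4-\frac{\kappa_L-\kappa_R}2\,k\cdot\Delta\Big)\Big], \tag{5.3}
$$

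where the sum runs over the terms of kind (b). Regge attenuation is the statement $\lambda(0)=0$. It has no counterpart in $\mathcal H$.

The zero mode $Z$ is present only if $\mu_{D,U}\in\mathbb Z$ and $\kappa=0$. The $\ell_\perp$-integral then sets $k=2\kappa_L\Delta$ in (3.9). For $\kappa_L=0$ and $\kappa_L=\pm\frac12$, respectively, we obtain

$$
Z_0=\frac{V(-\frac t4)^2\,s^{t/2}}{64\,\Gamma(1+\frac t4)^2}\,,\qquad Z_1=\frac{s^t}{64\,\Gamma(1+t)}\,. \tag{5.4}
$$

The term $Z_0$ has non-oscillating corrections of relative order $1/s$, which we have not computed. They affect only the ordering $(14)(23)$.

Finally, we use $\int d^8k\,s^{-k^2/2}=16\pi^4/\log^4s$. Equation (5.1) then reduces to (1.2), where $L$ and $H$ are the values of $\mathcal L$ and $\mathcal H$ at $k=0$.

### 5.2 The six colour orderings

Table 1 lists the weights that follow from the gluing rules of [1]. In the last two rows, the factor $\frac12$ compensates for the flip mapping the diagram to itself. To read off $L$, note that the flip sends $a_L\to\epsilon_D\epsilon_Ub_L$ and $b_L\to\epsilon_D\epsilon_Ua_L$. In each corner, only the coefficient of $\epsilon_D\epsilon_U$ survives the sum over levels.

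| ordering | $\chi$ | $Z$ | $2^tL$ |
|---|---|---|---|
| $(1234)$ | $(N-\epsilon_D-\epsilon_U)\,a_La_R+a_L+a_R$ | $16Z_1/\sin^2\pi s$ | $2b$ |
| $(1342)$ | $(N-\epsilon_D-\epsilon_U)\,a_Lb_R+\epsilon_D\epsilon_Ua_L+b_R$ | $-16Z_1\cos\pi s/\sin^2\pi s$ | $2a$ |
| $(1423)$ | $-\epsilon_D$ | $0$ | $0$ |
| $(12)(34)$ | $\epsilon_D\epsilon_U\,a_L(a_R+b_R)$ | $0$ | $(a+b)^2$ |
| $(13)(24)$ | $\frac12\epsilon_D\epsilon_U$ | $0$ | $1$ |
| $(14)(23)$ | $\frac12$ | $\frac12Z_0$ | $0$ |

*Table 1. Weights and coefficients in (1.2). Here $a$ and $b$ are the functions (2.2) at $t_L=t/4$. In every row, $H$ follows by expanding $\chi$ into exponentials and applying (5.3).*

The column $Z$ provides two more checks of (3.9).

**Dilaton tadpole.** In the first row, $Z=s^t/\big(4\Gamma(1+t)\sin^2\pi s\big)$. This is exactly the term obtained in [1] from the $\alpha'$-derivative of the tree amplitude. The second row reproduces its crossed version. (It is labelled $(1423)$ in [1], but that ordering has no $s$-channel poles.)

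**Graviton exchange.** In the last row, $\frac12Z_0$ equals the imaginary part of

$$
\frac1{64}\cdot\frac{2^{-t}\,(-is)^{t/2}\,\Gamma(\frac12-\frac t4)^2\,\Gamma(-\frac t4)}{2\pi^2\,\Gamma(1-\frac t4)^2\,\Gamma(1+\frac t4)}\,.
$$

This is the saddle-point result of [1] with the normalization $\frac1{64}$ of the non-planar annulus. Thus the phase $(-i)^{t/2}$ persists on the real axis. It is not replaced by the real ratio of sines tentatively suggested in [1].

To write $H$ explicitly, define

$$
h(j,j',c)=c^{-5}\Big(4\sin\frac{\pi j}c\,\sin\frac{\pi j'}c\Big)^{-t/2},\qquad \Sigma_{\mu\mu'}(\delta,\varphi)=\sum_{j,j'>0}h(j,j',c)\;e^{2\pi i(s\,jj'+\varphi)/c}\,, \tag{5.5}
$$

where $j\in\mathbb Z+\mu$, $j'\in\mathbb Z+\mu'$ and $c=j+j'+\delta$. For real $\chi$, the terms with $c<0$ are the complex conjugates of those with $c>0$. Hence

$$
H_{(1423)}=-2\operatorname{Re}\Sigma_{\frac120}(0,0)\,,\qquad H_{(13)(24)}=\operatorname{Re}\Sigma_{\frac12\frac12}(0,0)\,,\qquad H_{(14)(23)}=\operatorname{Re}\Sigma_{00}(0,0)\,.
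$$

The ordering $(1423)$ is fully attenuated at fixed mass levels. Its imaginary part is nevertheless of order $\mathcal R$, and the lowest frequency in $H_{(1423)}$ is $-2(\frac23)^5\,3^{-t/2}\cos\frac{2\pi s}3$.

Orderings that are not attenuated also change at leading order. For example,

$$
\operatorname{Im}A_{(13)(24)}\sim2^{-t}\,\mathcal R\,\Big[1+4\sin^2\tfrac{\pi t}4\Big(\cos\tfrac{\pi s}2+2^{t/2-4}\cos\tfrac{3\pi s}4+\dots\Big)\Big], \tag{5.6}
$$

whereas [1] finds only the first term in the square bracket.

These oscillations have a simple origin. For $\kappa=0$, the stationary point satisfies $x=y$ and $j_Dx=j_U(1-x)$. The two strings are produced at threshold with commensurate lengths. They return to their initial configuration at the same moment and can rejoin coherently.

## 6 Planar amplitude

We now apply (5.3) to the first row of Table 1. The product $a_La_R$ contains $\kappa=0,\pm1$, and the sum $a_L+a_R$ contains $\kappa=\pm\frac12$.

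For $\kappa<0$, substitute $j_{D,U}=i_{D,U}+|\kappa|$. Then

$$
c=i_D+i_U+|\kappa|\,,\qquad \frac{j_Dj_U}c=\frac{i_Di_U}c+|\kappa|\,,
$$

and $h$ is unchanged. This gives

$$
\operatorname{Im}A_{(1234)}\sim\frac1{\sin^2\pi s}\Big[\frac{s^t}{4\,\Gamma(1+t)}+\mathcal R\,F(s,t)\Big], \tag{6.1}
$$

where

$$
\begin{aligned}
F={}&2^{1-t}\sin\tfrac{\pi t}4\,\sin\pi s\\
&+4\sin^2\tfrac{\pi t}4\;\operatorname{Re}\Big[32\,\Omega_{00}-2\,\Omega_{\frac120}+2i\sin\pi s\,\Big(e^{i\pi s}\,\Sigma_{00}(\tfrac12,0)-\Sigma_{\frac12\frac12}(\tfrac12,0)\Big)\Big],\\
\Omega_{\mu\mu'}={}&\Sigma_{\mu\mu'}(0,-\tfrac t4)-\tfrac12\big(1+e^{2\pi is}\big)\,\Sigma_{\mu\mu'}(1,\tfrac t4)\,.
\end{aligned} \tag{6.2}
$$

The first line of $F$ comes from light states in the flipped corner of the Möbius strip. The rest comes from heavy states.

### 6.1 The Regge cut does not cancel

The function $F$ is a uniformly convergent trigonometric series in $s$, so it suffices to find one non-zero Fourier coefficient. We compute the coefficient $f$ of $e^{i\pi s}$. Apart from the first line of (6.2), two kinds of terms contribute.

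- In $\Sigma_{00}(0,-\frac t4)$, frequency $\frac12$ requires $(2j-1)(2j'-1)=1$. The only solution is $(j,j')=(1,1)$, with $h=2^{-5-t}$.
- In $\Sigma_{00}(1,\frac t4)$, it requires $(2j-1)(2j'-1)=3$. The solutions are $(1,2)$ and $(2,1)$, with $h=2^{-10-3t/4}$.

No other term contributes. In $\Omega_{\frac120}$ and $\Sigma_{00}(\frac12,0)$, the condition $2jj'=c$ would equate an integer to a half-integer. In $\Sigma_{\frac12\frac12}(\frac12,0)$ we would need $jj'=c$, but $4jj'$ is odd and $4c$ is even.

Adding the contributions,

$$
\begin{aligned}
f&=-i\,2^{-t}\sin\tfrac{\pi t}4+2^{1-t}\sin^2\tfrac{\pi t}4\,\Big(e^{-i\pi t/4}-2^{t/4-5}e^{i\pi t/8}\Big)\\
&=2^{-t}\sin\tfrac{\pi t}4\,\Big[-2i+i\,e^{-i\pi t/2}-2^{t/4-4}\sin\tfrac{\pi t}4\;e^{i\pi t/8}\Big].
\end{aligned}
$$

For $t<0$ the square bracket has modulus at least $2-1-\frac1{16}$. Therefore

$$
\limsup_{s\to\infty}|F(s,t)|\;\ge\;|f|\;\ge\;\tfrac{15}{16}\,2^{-t}\,\big|\sin\tfrac{\pi t}4\big|\,. \tag{6.3}
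$$

The term $(1,1)$ sits at $m_D=m_U=s/4$. Each string then carries half of the total momentum, as in the Gross–Mende configuration [14].

### 6.2 Consequences

**The range $-2<t<0$.** The first term of (6.1) dominates, except at its zero $t=-1$. This establishes the imaginary part proposed in [1] without the assumption made there.

**The range $t<-2$.** For $t\notin4\mathbb Z$ the Regge cut dominates. After restoring the polarization tensor and $\alpha'$, the imaginary part oscillates with envelope $s^{1+\alpha't/2}/\log^4s$, instead of $s^{2+\alpha't}$.

**Genus resummation.** In the limit $s\to\infty$ with $g_s^2s$ fixed, the ratio of the new term to the tree amplitude scales as $s^{-t/2-1}/\log^4s$. It diverges for $t<-2$, so the resummed amplitude of [1] cannot hold in that range.

**Comparison with the numerical evidence.** In [1], the remainder is divided by $s^{t-1}\log s$ and appears to oscillate around a constant. According to (6.1), the envelope of this ratio is $s^{-t/2}/\log^5s$. This function only starts to grow beyond $\log s=10/|t|$, so the growth is hard to see at moderate energies.

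## 7 Conclusion

### 7.1 Discussion

Formula (3.9) describes the production of two heavy strings at high energy and fixed momentum transfer. Together with the light states, it determines the two-Reggeon cut on the real axis for the closed string and for all colour orderings of the open string. Three limitations remain.

**Error estimates.** The singularity analysis of Section 3.3 and the power counting of Section 3.5 are not uniform mathematical bounds. They are supported by four checks: the AGK weights, the dilaton tadpole, graviton exchange, and the cancellation in Appendix A. We have not compared with numerical data.

**Real parts.** We have determined only imaginary parts. This is enough to rule out the $s^t$ law for $t<-2$. For the closed string, $i\operatorname{Im}A$ no longer continues to the result of [2, 3] in the upper half-plane. The argument of [1] for a negligible real part therefore no longer applies.

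**Special values of $t$.** The formulas are not uniform as $t\to0$. At negative multiples of 4 the leading logarithm of the heavy contribution vanishes, and one must use (4.4) and (5.1).

### 7.2 Future directions

**Mass shifts.** An off-shell version of the kernel would give the real parts of the double poles.

**Fixed angle.** Extending (3.9) to $t\sim s$ could give a derivation of the saddle multiplicities conjectured in [11]. The term $(1,1)$ in Section 6.1 suggests that saddles of Gross–Mende type also contribute to the planar open string.

## A A check from the Rademacher expansion

This appendix tests the oscillating terms and is not used elsewhere. We work at integer $s$ and rearrange conditionally convergent sums freely.

In the Rademacher expansion of [6], the Ford circles with denominator $g$ contribute to the double pole, up to a common constant,

$$
\frac1{g^5}\sum_{d\in(\mathbb Z/g)^\times}\;\sum_{\substack{n,n'\ge0\\ n+n'=g-1}}e^{2\pi i\,d\,s\,nn'/g}\;I\Big[\sin\pi t_L\,\sin\pi t_R\;e^{2\pi i\,d\,(nm_D+n'm_U)/g}\Big].
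$$

The circles in one full period of $\tau$ add up to a contour around $\tau=i\infty$. This contour gives the tadpole term, which contains no two-Reggeon cut. The total coefficient of $\mathcal R$ must therefore vanish.

**Light states.** Take a circle with denominator $g=C$, and put $J\equiv dn$ and $J'\equiv dn'$ modulo $C$. Choose the representative $d=C-J-J'$. By (5.2), the two corners give

$$
2\sin^2\tfrac{\pi t}4\sum_{\substack{0<J,J'<C\\ \gcd(d,C)=1}}h(J,J',C)\,\exp\Big[\frac{2\pi i}C\Big(s\,JJ'\,\bar d+\frac{t\,d}4\Big)\Big], \tag{A.1}
$$

where $d\bar d\equiv1\bmod C$. Under $(J,J')\to(C-J,C-J')$, each term goes to its complex conjugate.

**Heavy states.** For a circle with denominator $g$, put $J=gj_D$, $J'=gj_U$ and $C=gc$. These are integers satisfying

$$
J+J'+\kappa g=C\,,\qquad C\equiv-d\bmod g\,,
$$

and they determine $d$, $n$ and $n'$ uniquely. The weights combine to $g^{-5}|c|^{-5}=|C|^{-5}$. The $s$-dependent phases combine to $\exp(2\pi i\,sJJ'\bar g/C)$, where $g\bar g\equiv1\bmod C$.

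The terms $\kappa=\pm1$ in $\sin\pi t_L\sin\pi t_R$ each have coefficient $-\frac14$ and require $g=|C-J-J'|$. Including both signs of $C$, they produce every term of (A.1) twice, each time with coefficient $-\sin^2\frac{\pi t}4$. They cancel (A.1) exactly.

For $\kappa=0$, the two signs of $C$ combine into a sum over all $g\in\mathbb Z$. The summand is $e^{-i\pi tg/2C}$ times a function of period $C$, so its Abel sum vanishes for $t\notin4\mathbb Z$.

The cancellation holds for each $C$ separately. Without the heavy states, the terms (A.1) would be left over and the identity would be violated.
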